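\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{A root-$n$ estimator for transformation models with only discrete regressors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the transformation model with unknown transformation and unknown error distribution, the available root-$n$ estimators of the slope require a continuously distributed regressor. We show that this requirement can be dropped. When the outcome is continuous and the regressors take finitely many values, the slope is estimable up to scale at the parametric rate, even where the transformation and the error distribution are not identified. The estimator iterates the imputation rule behind distributional difference-in-differences and counts the iterations. It uses only ranks, needs no smoothing, and comes with finite-sample confidence intervals of length of order $n^{-1/2}$. For almost every slope it is asymptotically normal, and an adjustment by placebo contrasts brings its variance arbitrarily close to the semiparametric efficiency bound. When the coefficients stand in rational proportions, its limit law has an atom and no regular estimator exists.
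\end{abstract}

\newpage
\section{Introduction}

The transformation model $\alpha(Y)=X^\top\beta+\varepsilon$, with $\alpha$ increasing and $\varepsilon$ independent of $X$, is one of the most widely used semiparametric models. It contains the Box--Cox, accelerated failure time, proportional odds and mixed proportional hazard models. When both $\alpha$ and the distribution of $\varepsilon$ are unknown, it measures relative effects without committing to a scale for the outcome. Its estimation theory, however, leaves out a common type of data. In experiments, factorial designs and difference-in-differences (DiD) studies, every regressor may be a dummy or a count. This paper settles whether $\beta$ can be estimated at the parametric rate in such designs.

Estimation with both functions unknown goes back to the maximum rank correlation estimator of Han (1987), which Sherman (1993) showed to be root-$n$ normal. Later work includes Horowitz (1996), Ye and Duan (1997), Cavanagh and Sherman (1998), Chen (2002), Chiappori, Komunjer and Kristensen (2015) and the sieve likelihood estimator of Tang et al.\ (2023). All of these assume a continuous regressor. Likelihood and rank likelihood methods such as those of Li et al.\ (2023) and Hoff and Basu (2026) accommodate discrete regressors, but take the error distribution as known. For discrete responses, discrete regressors generally yield only bounds (Komarova, 2013; Khan, Komarova and Nekipelov, 2026).

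More is known about identification. Levine (1970) studied when a family of curves can be made parallel by a transformation, and when that transformation is unique. Ridder (1990) and Abbring and Ridder (2015) analyzed the present model with as few as two regressor values. D'Haultf{\oe}uille and F\'evrier (2015) and Torgovitsky (2015) identified triangular models with discrete instruments by iterating quantile transforms. Such arguments compose unknown functions infinitely many times, and sampling error accumulates with each composition. To our knowledge, no rate of convergence has been obtained for $\beta$ in the discrete design, and it has not been known whether the information for $\beta$ is positive.

Our starting point is the idea of Fern\'andez-Val, van Vuuren, Vella and Meier (2024). They observe that if a link transform of the distribution function has no interaction between two dummies, three observed cells determine the distribution in a fourth, unobserved one. They apply this rule once, with a known link. In the transformation model the rule can be evaluated without knowing the link, and so it can be applied again to its own output. This fills in the distribution of the outcome at every point of the lattice generated by the design. The lattice then does the work of a continuous regressor. We keep the iteration near the median and count the moves of each type. After $n$ moves the accumulated error is of order $\sqrt n$, but the counts are of order $n$, so their ratio has an error of order $n^{-1/2}$. In the language of dynamical systems, the estimator is an empirical version of Poincar\'e's rotation number.

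We obtain three results. Theorem \ref{thm:rate} gives a nonasymptotic root-$n$ bound, together with confidence intervals that are valid in finite samples for every outcome distribution. Theorem \ref{thm:limit} gives the limit law, which depends on whether ratios of the coefficients are irrational. Theorem \ref{thm:eff} shows that regular estimators exist exactly when the coefficients are not in rational proportions. In that case it characterizes the efficiency bound and gives estimators that approach it.

Section \ref{sec:model} sets out the model and compares our approach with earlier ones. Section \ref{sec:est} describes estimation and inference, and Section \ref{sec:theory} contains the asymptotic theory. Section \ref{sec:ill} gives two illustrations and Section \ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{Econometric analysis of the discrete design}\label{sec:model}

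\subsection{Model}

Let $X$ take the values $x_0,\dots,x_m$, which we call cells. Write $F_j$ for the distribution function of $Y$ in cell $j$, $Q_j(u)=\inf\{y:F_j(y)\ge u\}$ for its quantile function, and $b_j=x_j^\top\beta$.

\begin{assumption}[Transformation Model]\label{ass:model}
The cells lie in $\Z^d$, $d\ge2$, and their differences span $\R^d$. For some $\beta\neq0$,
\begin{equation}\label{eq:model}
F_j(y)=\Lambda(\alpha(y)-b_j),\qquad y\in\R,\quad j=0,\dots,m,
\end{equation}
where $\alpha:\R\to[-\infty,\infty]$ is nondecreasing and $\Lambda$ is a distribution function with a continuous, positive density $\lambda$ on $\R$.
\end{assumption}

Both $\alpha$ and the link $\Lambda$ are unknown. We normalize $\Lambda(0)=1/2$ and $x_0=0$, since shifts can be absorbed in $\alpha$. Integer values cover dummies and counts. Any other finite design with at least three cells can be put in this form by using one dummy for each cell other than $x_0$.

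We say that the outcome is \emph{continuous} if the $F_j$ are continuous. In that case $\varepsilon=\alpha(Y)-X^\top\beta$ is independent of $X$ and has distribution $\Lambda$. No smoothness of $\alpha$ is assumed.

\subsection{Filling in unobserved cells}

Use \eqref{eq:model} to define $F(y\,|\,x)=\Lambda(\alpha(y)-x^\top\beta)$ for every $x\in\R^d$. There is no interaction on the scale of $\Lambda^{-1}$, so wherever $\alpha(y)$ is finite,
\begin{equation}\label{eq:did}
F(y\,|\,x+x_k-x_j)=\Lambda\left[\Lambda^{-1}(F(y\,|\,x))+\Lambda^{-1}(F_k(y))-\Lambda^{-1}(F_j(y))\right].
\end{equation}
This is the imputation rule of Fern\'andez-Val et al.\ (2024). In our model the last two terms add up to the constant $b_j-b_k$. The rule therefore amounts to applying the map
\[
P_{jk}(u):=\Lambda(\Lambda^{-1}(u)+b_j-b_k),\qquad u\in[0,1],
\]
to $F(y\,|\,x)$. In particular $F_k=P_{jk}\circ F_j$. With a continuous outcome, $P_{jk}=F_k\circ Q_j$ on $(0,1)$, so the map is observed although $\Lambda$ is not.

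We call an ordered pair $(j,k)$ a \emph{step}, with displacement $x_j-x_k$. A \emph{path} $\sigma$ is a finite sequence of steps. Its displacement $z(\sigma)$ is the sum of those of its steps, and $P_\sigma$ is the result of applying their maps in order. Hence
\begin{equation}\label{eq:path}
\Lambda^{-1}(P_\sigma(u))=\Lambda^{-1}(u)+z(\sigma)^\top\beta .
\end{equation}
The reverse of a path has the reversed steps in the opposite order, and displacement $-z(\sigma)$. A \emph{loop} is a path with zero displacement. The model implies $P_\sigma(u)=u$ for every loop, which is a no-interaction restriction that does not involve the link.

Call $\beta$ \emph{commensurable} if it is proportional to a vector of rational numbers. The displacements form a lattice of rank $d$ in $\Z^d$. The group $\Gamma=\{z(\sigma)^\top\beta:\sigma\text{ a path}\}$ is therefore of the form $s\Z$ if $\beta$ is commensurable, and is dense in $\R$ otherwise. The following lemma is a version of the classical arguments cited in the Introduction, and we claim no novelty for it.

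\begin{lemma}[Identification]\label{lem:id}
Under Assumption \ref{ass:model} with a continuous outcome, $\beta$ is identified up to positive scale. Once the scale is fixed, $\Lambda$ and $\alpha$ are identified if and only if $\beta$ is not commensurable.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:id}]
By \eqref{eq:path}, $z(\sigma)^\top\beta$ has the sign of $P_\sigma(1/2)-1/2$. The positive multiples of the displacements are dense in $\R^d$, so these signs determine the direction of $\beta$. Next, $\Lambda(z(\sigma)^\top\beta)=P_\sigma(1/2)$ identifies $\Lambda$ on $\Gamma$. If $\Gamma$ is dense, this identifies $\Lambda$ and then $\alpha=\Lambda^{-1}\circ F_0$. If $\Gamma=s\Z$, take any smooth $\kappa$ with $\kappa'>0$, $\kappa(0)=0$ and $\kappa(e+s)=\kappa(e)+s$. Since $\kappa$ commutes with translation by each $b_j$, the triple $(\beta,\Lambda\circ\kappa^{-1},\kappa\circ\alpha)$ generates the same $F_j$.
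\end{proof}

\subsection{Comparison with rank correlation estimators}

The criterion of Han (1987) depends on a candidate slope $v$ only through the signs of $(x_j-x_k)^\top v$. In a finite design with distinct indices $b_j$, it is constant on an open cone around $\beta$ and cannot locate $\beta$ within that cone. The criterion uses the fact that $F_j$ and $F_k$ are ordered, but not the shape of the curve $P_{jk}$. Composing these curves reveals the sign of $z^\top\beta$ for infinitely many further vectors $z$.

\subsection{Comparison with distributional difference-in-differences}

Fern\'andez-Val et al.\ (2024) fix the link and let the coefficients vary with $y$. We fix the coefficients and leave the link unknown, so neither model contains the other. In our model, one application of \eqref{eq:did} coincides with the changes-in-changes formula of Athey and Imbens (2006). That formula gives a counterfactual distribution. The repeated application below measures the size of one effect relative to another. All three approaches are invariant to strictly increasing transformations of $Y$.

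\section{Estimation}\label{sec:est}

\subsection{The estimator}

We use one path that moves down and $d-1$ paths that move up.

\begin{assumption}[Paths]\label{ass:paths}
The paths $\sigma_1,\dots,\sigma_d$ have linearly independent displacements $z_1,\dots,z_d$, and $z_1^\top\beta<0<z_i^\top\beta$ for $i\geq2$.
\end{assumption}

We fix the scale by $z_1^\top\beta=-1$ and put $\rho_i=z_i^\top\beta$ for $i\ge2$. Then $\beta$ is a known one-to-one affine function of $\rho=(\rho_2,\dots,\rho_d)$, and we state all results for $\rho$. The slope is commensurable exactly when every $\rho_i$ is rational.

\begin{remark}[Choice of Paths]
Such paths always exist. If $b_1>b_0$, take $\sigma_1=(0,1)$. For $\sigma_i$, take a step $(j,0)$ followed by enough copies of $(1,0)$ to move up, with $j$ running over $d-1$ cells that complete $x_1$ to a basis. With a continuous outcome the choice can be left to the data. Enumerate all $d$-tuples of paths with independent displacements, and take the first whose estimated maps move $1/2$ in the required directions by more than $n^{-1/4}$. Each estimated map has error $O_P(n^{-1/2})$, so with probability tending to one this selects the first tuple that satisfies Assumption \ref{ass:paths}.
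\end{remark}

Let $n$ be the sample size, and let $\hat F_j$ and $\hat Q_j$ be the empirical distribution and quantile functions in cell $j$. Put $\hat P_{jk}=\hat F_k\circ\hat Q_j$, with $\hat P_{jk}(0)=0$, and define $\hat P_\sigma$ by composition.

\begin{algorithm}[Point Estimator]\label{alg:point}
For each $i=2,\dots,d$:
\begin{enumerate}
\item Set $u_0=1/2$.
\item For $t=0,\dots,n-1$, make the \emph{up move} $u_{t+1}=\hat P_{\sigma_i}(u_t)$ if $u_t\le1/2$, and the \emph{down move} $u_{t+1}=\hat P_{\sigma_1}(u_t)$ otherwise.
\item Let $N_t^+$ and $N_t^-$ be the numbers of up and down moves among the first $t$. Report $\hat\rho_i=N_n^-/N_n^+$.
\end{enumerate}
\end{algorithm}

On the scale of $\Lambda^{-1}$, an up move adds about $\rho_i$ and a down move subtracts about $1$. The sequence stays bounded, so the two kinds of move must balance. For given paths the computation takes $O(n\log n)$ operations.

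\subsection{Finite-sample inference}

Let $n_*\ge1$ be the smallest cell size. For a level $a\in(0,1)$ put
\[
\eta=\sqrt{\frac{\log(2(m+1)/a)}{2n_*}},\qquad
P^+_{jk}(u)=\min\{1,\hat F_k(\hat Q_j(u+\eta))+\eta\},
\]
with $P^+_{jk}(u)=1$ if $u+\eta>1$.

\begin{algorithm}[Confidence Intervals]\label{alg:ci}
For each $i=2,\dots,d$:
\begin{enumerate}
\item Run the recursion of Algorithm \ref{alg:point} with $P^+_{jk}$ in place of $\hat P_{jk}$. Let $\hat\rho_i^{\,U}$ be the minimum of $N_t^-/N_t^+$ over the times $1\le t\le n$ with $u_t\le1/2$, or $\infty$ if there are none.
\item Run it again with $P^+_{jk}$, using the reverse of $\sigma_1$ for up moves and the reverse of $\sigma_i$ for down moves. Let $\hat\rho_i^{\,L}$ be the maximum of $N_t^+/N_t^-$ over the times $t\le n$ with $u_t\le1/2$ and $N_t^-\ge1$, or $0$ if there are none.
\item Report $[\hat\rho_i^{\,L},\hat\rho_i^{\,U}]$.
\end{enumerate}
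\end{algorithm}

\subsection{Adjustment by placebo contrasts}

Algorithm \ref{alg:point} does not use the restrictions $P_\sigma(u)=u$ for loops. Their sample analogs estimate zero and can serve as control variates. Fix an enumeration of all pairs $(\sigma,u)$ in which $\sigma$ is a loop and $u\in(0,1)$ is rational.

\begin{algorithm}[Adjusted Estimator]\label{alg:eff}
Choose an integer $L\ge1$.
\begin{enumerate}
\item Collect the contrasts $\hat P_\sigma(u)-u$ for the first $L$ pairs in a vector $\hat\delta$.
\item Form $n'=\lfloor\sqrt n\rfloor$ disjoint blocks of $n'$ observations, and compute $\sqrt{n'}(\hat\rho,\hat\delta)$ in each.
\item Estimate the variance of each sum and difference of two components by the square of its interquartile range across blocks, divided by the square of the standard normal interquartile range. Obtain a covariance matrix $\hat\Sigma$ from the identity $4\,\mathrm{Cov}(A,B)=\mathrm{Var}(A+B)-\mathrm{Var}(A-B)$.
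\item Report $\tilde\rho_L=\hat\rho-\hat\Sigma_{\rho\delta}(\hat\Sigma_{\delta\delta}+I/L)^{-1}\hat\delta$, where $I$ is the identity matrix.
\end{enumerate}
\end{algorithm}

\section{Asymptotic theory}\label{sec:theory}

\subsection{Rate of convergence}

Let $\omega=\max_{j,y}\Pr(Y=y\,|\,X=x_j)$, which is zero for a continuous outcome. Let $\ell$ be the largest number of steps in $\sigma_1,\dots,\sigma_d$. Take $M\ge1$ such that $|b_j-b_k|\le M$ and $\rho_i\ge1/M$ for all $j,k,i$, and let $\underline\lambda$ be the minimum of $\lambda$ on $[-2\ell M-2,\,2\ell M+2]$.

\begin{theorem}[Root-$n$ Rate and Coverage]\label{thm:rate}
Let Assumptions \ref{ass:model} and \ref{ass:paths} hold. Suppose that, given the cell sizes, the outcomes within cell $j$ are independent draws from $F_j$. Dependence across cells is unrestricted. There are constants $c,C>0$, depending only on $(\ell,M,\underline\lambda)$, such that with conditional probability at least $1-a$ the following hold for all $i=2,\dots,d$:
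\begin{enumerate}
\item[(i)] $\hat\rho_i^{\,L}\le\rho_i\le\hat\rho_i^{\,U}$;
\item[(ii)] if $\eta+\omega\le c$, then $|\hat\rho_i-\rho_i|+(\hat\rho_i^{\,U}-\hat\rho_i^{\,L})\le C(\eta+\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix \ref{app:rate}. \end{proof}

With a continuous outcome and cell sizes of order $n$, the error and the length of the interval are $O_P(n^{-1/2})$. This holds uniformly in $\alpha$, and uniformly over all $\beta$ and $\Lambda$ with given $M$ and $\underline\lambda$. It includes commensurable slopes, where $\Lambda$ and $\alpha$ are not identified. The rate cannot be improved, because fixing $\alpha$ and a logistic $\Lambda$ leaves a smooth parametric model. Rounding the outcome costs at most a multiple of the largest probability mass, and does not affect coverage.

\subsection{Limit distribution}

\begin{assumption}[Sampling]\label{ass:iid}
The outcome is continuous, the $n$ observations of $(X,Y)$ are i.i.d., and $\pi_j:=\Pr(X=x_j)>0$ for all $j$.
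\end{assumption}

Let $w=(w_0,\dots,w_m)$ be continuous functions on $\R$. For a path $\sigma$ with steps $(j_t,k_t)$, put $c_0=0$, $c_t=c_{t-1}+b_{j_t}-b_{k_t}$ and
\[
D_\sigma w(e)=\sum_t\left[w_{k_t}(e+c_t)-w_{j_t}(e+c_{t-1})\right].
\]
Fix $i$ and write $g^+=D_{\sigma_i}w$ and $g^-=D_{\sigma_1}w$. If $\rho_i$ is irrational, define
\begin{equation}\label{eq:irr}
\mL_i(w)=\int_{-1}^0g^+(e)\,\mathrm{d}e+\int_0^{\rho_i}g^-(e)\,\mathrm{d}e .
\end{equation}
If $\rho_i=p/q$ in lowest terms, define for $e\in[0,1/q]$
\[
\bar g(e)=\sum_{t=-q}^{-1}g^+(e+t/q)+\sum_{t=0}^{p-1}g^-(e+t/q),
\]
and let
\begin{equation}\label{eq:rat}
\mL_i(w)=\left(q^2\int_0^{1/q}\frac{\mathrm{d}e}{\bar g(e)}\right)^{-1}\ \text{ if $\bar g$ has no zero},\qquad \mL_i(w)=0\ \text{ otherwise}.
\end{equation}
Finally, let $W_j(e)=\mathbb{B}_j(\Lambda(e))/(\sqrt{\pi_j}\,\lambda(e))$, where the $\mathbb{B}_j$ are independent standard Brownian bridges.

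\begin{theorem}[Limit Law]\label{thm:limit}
Under Assumptions \ref{ass:model}--\ref{ass:iid}, $\sqrt n(\hat\rho-\rho)\rightsquigarrow(\mL_2(W),\dots,\mL_d(W))$.
\begin{enumerate}
\item[(i)] If every $\rho_i$ is irrational, which holds for almost every $\beta$, then $\hat\rho$ is asymptotically linear and the limit is centered normal with nonsingular covariance.
\item[(ii)] If $\rho_i$ is rational, then $0<\Pr(\mL_i(W)=0)<1$.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix \ref{app:limit}. \end{proof}

The atom in (ii) is a statistical form of the mode locking of circle maps (Arnold, 1965). Formulas of the type \eqref{eq:irr} and \eqref{eq:rat} are known for derivatives of the rotation number in smooth families; see Herman (1979) and Parkhe (2013). Empirical maps are discontinuous, and the recursion in Algorithm \ref{alg:point} need not preserve order, so we give a direct proof.

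\subsection{Efficiency}

Let $P$ be the law of $(X,Y)$. A \emph{submodel} is a family $P_t$, $t\ge0$, with $P_0=P$, that is differentiable in quadratic mean at $t=0$. Its members have the same distribution of $X$ and satisfy Assumption \ref{ass:model} with a continuous outcome and $z_1^\top\beta_t=-1$. Write $\rho(t)$ for the parameter of $P_t$. An estimator $T_n$ is \emph{regular} if $\sqrt n(T_n-\rho(1/\sqrt n))$ has the same limit law under $P_{1/\sqrt n}$ for every submodel.

The next condition concerns only the true link. Put $r=\lambda/\min(\Lambda,1-\Lambda)$.

\begin{assumption}[Tails]\label{ass:tails}
The density $\lambda$ is log-concave and continuously differentiable. For some $c>0$, the function $\exp(c|e|)\,r(e)^2\lambda(e)$ is eventually nonincreasing in $|e|$ in each tail.
\end{assumption}

The logistic, normal and extreme value distributions satisfy this condition.

\begin{theorem}[Regularity and Efficiency]\label{thm:eff}
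Let Assumptions \ref{ass:model}--\ref{ass:tails} hold.
\begin{enumerate}
\item[(i)] If $\beta$ is commensurable, no estimator of $\rho$ is regular.
\item[(ii)] Otherwise the paths can be chosen so that every $\rho_i$ is irrational. For any such choice, $\hat\rho$ and $\tilde\rho_L$ are regular and $\sqrt n(\tilde\rho_L-\rho)\rightsquigarrow N(0,V_L)$. As $L\to\infty$, $V_L$ converges to a finite matrix $V^*$, which is the semiparametric efficiency bound: the limit law of every regular estimator is the convolution of $N(0,V^*)$ with another distribution.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix \ref{app:eff}. \end{proof}

The proof shows that $V^*$ is the residual covariance from projecting the influence function of $\hat\rho$ on those of the placebo contrasts. To first order, the no-interaction restrictions for loops exhaust the overidentifying content of the model. Part (i) shows that the irregular behavior in Theorem \ref{thm:limit} cannot be removed by changing the estimator. Commensurable slopes are dense, and the normal approximation is only pointwise. We therefore recommend Algorithm \ref{alg:ci} when uniform coverage matters.

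\section{Illustrations}\label{sec:ill}

\paragraph{Three cells.} Let $b_0=0$, $b_1=1$ and $b_2=\rho>0$, and take $\sigma_1=(0,1)$ and $\sigma_2=(2,0)$. For irrational $\rho$, \eqref{eq:irr} gives
\[
\sqrt n(\hat\rho-\rho)\rightsquigarrow-\int_0^{\rho-1}W_0+\int_{-1}^{\rho-1}W_1-\int_{-1}^0W_2 ,
\]
a sum of three independent normal variables. This covers a trial with a control and two treatment arms, where $\rho$ is the ratio of the two effects. It also covers the DiD model $\alpha(Y)=\beta_1T+\beta_2G+\beta_3GT+\varepsilon$, with period $T$ and group $G$, once a fourth cell is added. There $\beta_3/\beta_1$ expresses the treatment effect in units of one period's trend, whatever the scale on which $Y$ is recorded. Theorem \ref{thm:rate} applies to panel data in this design, since it allows dependence across cells.

\paragraph{Mixed proportional hazards.} Let the hazard of a duration $Y$ be $\theta(y)\exp(X^\top\gamma)V$, where $V>0$ is independent of $X$ and the integral of $\theta$ is finite on bounded intervals and diverges at infinity. Then \eqref{eq:model} holds with $\alpha(y)=\log\int_0^y\theta$ and $\beta=-\gamma$. The density $\lambda$ is a location mixture of extreme value densities, so it is continuous and positive. Identification of the scale of $\gamma$ rests on tail conditions (Elbers and Ridder, 1982; Ridder, 1990), and the information can be singular even with a Weibull baseline (Hahn, 1994). Theorem \ref{thm:rate} shows that the direction of $\gamma$ is estimable at the root-$n$ rate from discrete regressors, with no further condition on $V$ or $\theta$.

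\section{Conclusion}\label{sec:concl}

A continuous regressor is not needed for root-$n$ estimation of the slope in the transformation model. A continuous outcome allows the no-interaction rule of distributional DiD to be iterated without knowledge of the link, and counting the iterations recovers the slope. Regular estimation is possible exactly when the coefficients are not in rational proportions, and the efficiency bound can then be approached arbitrarily closely.

Our results concern the slope. We have not determined the best rates for $\alpha$ and $\Lambda$ when they are identified, nor given a data-driven choice of $L$ in Algorithm \ref{alg:eff}.

\section*{References}

\begin{description}
\item \textsc{Abbring, J.H. and G. Ridder} (2015), ``Regular variation and the identification of generalized accelerated failure-time models'', \emph{Econometric Theory} \textbf{31}, 1229--48.
\item \textsc{Arnold, V.I.} (1965), ``Small denominators I: mappings of the circumference onto itself'', \emph{American Mathematical Society Translations, Series 2} \textbf{46}, 213--84.
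\item \textsc{Athey, S. and G.W. Imbens} (2006), ``Identification and inference in nonlinear difference-in-differences models'', \emph{Econometrica} \textbf{74}, 431--97.
\item \textsc{Cavanagh, C. and R.P. Sherman} (1998), ``Rank estimators for monotonic index models'', \emph{Journal of Econometrics} \textbf{84}, 351--81.
\item \textsc{Chen, S.} (2002), ``Rank estimation of transformation models'', \emph{Econometrica} \textbf{70}, 1683--97.
\item \textsc{Chiappori, P.-A., I. Komunjer and D. Kristensen} (2015), ``Nonparametric identification and estimation of transformation models'', \emph{Journal of Econometrics} \textbf{188}, 22--39.
\item \textsc{D'Haultf{\oe}uille, X. and P. F\'evrier} (2015), ``Identification of nonseparable triangular models with discrete instruments'', \emph{Econometrica} \textbf{83}, 1199--1210.
\item \textsc{Elbers, C. and G. Ridder} (1982), ``True and spurious duration dependence: the identifiability of the proportional hazard model'', \emph{Review of Economic Studies} \textbf{49}, 403--9.
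\item \textsc{Fern\'andez-Val, I., A. van Vuuren, F. Vella and J. Meier} (2024), ``A simple distributional difference-in-differences estimator for univariate and bivariate outcomes'', arXiv preprint.
\item \textsc{Hahn, J.} (1994), ``The efficiency bound of the mixed proportional hazard model'', \emph{Review of Economic Studies} \textbf{61}, 607--29.
\item \textsc{Han, A.K.} (1987), ``Non-parametric analysis of a generalized regression model: the maximum rank correlation estimator'', \emph{Journal of Econometrics} \textbf{35}, 303--16.
\item \textsc{Herman, M.R.} (1979), ``Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations'', \emph{Publications Math\'ematiques de l'IH\'ES} \textbf{49}, 5--233.
\item \textsc{Hoff, P. and S. Basu} (2026), ``Extended rank regression for all ordinal data'', arXiv:2607.25006.
\item \textsc{Horowitz, J.L.} (1996), ``Semiparametric estimation of a regression model with an unknown transformation of the dependent variable'', \emph{Econometrica} \textbf{64}, 103--37.
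\item \textsc{Khan, S., T. Komarova and D. Nekipelov} (2026), ``Random set quantile estimation of partially identified discrete response models'', arXiv:2606.02200.
\item \textsc{Komarova, T.} (2013), ``Binary choice models with discrete regressors: identification and misspecification'', \emph{Journal of Econometrics} \textbf{177}, 14--33.
\item \textsc{Levine, M.V.} (1970), ``Transformations that render curves parallel'', \emph{Journal of Mathematical Psychology} \textbf{7}, 410--43.
\item \textsc{Li, C., Y. Tian, D. Zeng and B.E. Shepherd} (2023), ``Asymptotic properties for cumulative probability models for continuous outcomes'', \emph{Mathematics} \textbf{11}, 4896; arXiv:2206.14426.
\item \textsc{Massart, P.} (1990), ``The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality'', \emph{Annals of Probability} \textbf{18}, 1269--83.
\item \textsc{Parkhe, K.} (2013), ``One-parameter families of circle diffeomorphisms with strictly monotone rotation number'', \emph{Proceedings of the American Mathematical Society} \textbf{141}.
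\item \textsc{Ridder, G.} (1990), ``The non-parametric identification of generalized accelerated failure-time models'', \emph{Review of Economic Studies} \textbf{57}, 167--81.
\item \textsc{Sherman, R.P.} (1993), ``The limiting distribution of the maximum rank correlation estimator'', \emph{Econometrica} \textbf{61}, 123--37.
\item \textsc{Tang, W., K. He, G. Xu and J. Zhu} (2023), ``Survival analysis via ordinary differential equations'', \emph{Journal of the American Statistical Association} \textbf{118}, 2406--21.
\item \textsc{Torgovitsky, A.} (2015), ``Identification of nonseparable models using instruments with small support'', \emph{Econometrica} \textbf{83}, 1185--97.
\item \textsc{Van der Vaart, A.W.} (1991), ``On differentiable functionals'', \emph{Annals of Statistics} \textbf{19}, 178--204.
\item \textsc{Van der Vaart, A.W.} (1998), \emph{Asymptotic Statistics}, Cambridge University Press.
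\item \textsc{Ye, J. and N. Duan} (1997), ``Nonparametric $n^{-1/2}$-consistent estimation for the general transformation models'', \emph{Annals of Statistics} \textbf{25}, 2682--2717.
\end{description}

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:rate}}\label{app:rate}

Massart (1990) shows that the empirical distribution function of $n_j$ independent draws satisfies $\Pr(\sup|\hat F_j-F_j|>\eta)\le2\exp(-2n_j\eta^2)$. By the union bound, $\max_j\sup|\hat F_j-F_j|\le\eta$ with probability at least $1-a$. We work on this event.

For $u\in(0,1]$ and $y=\hat Q_j(u)$ we have $\hat F_j(y-)\le u\le\hat F_j(y)$. Hence
\begin{equation}\label{eq:sandwich}
u-\eta\le F_j(y)\le u+\eta+\omega,\qquad |\hat F_k(y)-P_{jk}(F_j(y))|\le\eta .
\end{equation}

(i) Applying \eqref{eq:sandwich} at $u+\eta$ gives $P_{jk}\le P_{jk}^+$. The true maps are increasing, so by induction $P_\sigma\le P_\sigma^+$ for every path. Suppose $u_t\le1/2$ in step 1 of Algorithm \ref{alg:ci}, and let $\sigma$ be the path formed by the first $t$ moves. Then $P_\sigma(1/2)\le1/2$, so $N_t^+\rho_i-N_t^-\le0$ by \eqref{eq:path}. In step 2 the same argument gives $N_t^+-N_t^-\rho_i\le0$. These are the two claimed inequalities.

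(ii) Put $\zeta=\eta+\omega$ and $K=2\ell M+2$. By \eqref{eq:sandwich}, both $\hat P_{jk}(u)$ and $P^+_{jk}(u)$ lie between $P_{jk}(u-2\zeta)-2\zeta$ and $P_{jk}(u+2\zeta)+2\zeta$. On $\Lambda([-K,K])$, the function $\Lambda^{-1}$ is Lipschitz with constant $1/\underline\lambda$. As long as the points involved stay in $[-K,K]$ on the scale of $\Lambda^{-1}$, each step therefore adds $b_j-b_k$ with an error of at most $4\zeta/\underline\lambda$. Each move has an error of at most $\gamma=4\ell\zeta/\underline\lambda$.

Choose $c$ so small that $\gamma\le1/(2M)$. The true size of every move lies between $1/M$ and $\ell M$. Thus up moves raise $e_t=\Lambda^{-1}(u_t)$, and down moves lower it, by at least $1/(2M)$. By induction $|e_t|\le\ell M+1$ for all $t$, and all intermediate points stay in $[-K,K]$. Summing the moves in Algorithm \ref{alg:point}, or in step 1 of Algorithm \ref{alg:ci}, gives
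\[
|N_t^+\rho_i-N_t^-|\le\ell M+1+t\gamma .
\]
We have $\eta\ge(2n)^{-1/2}$, so $n$ is large when $c$ is small. Since $N_t^++N_t^-=t$, both counts are at least $n/C$ for $t\ge n/2$. For these $t$,
\[
|N_t^-/N_t^+-\rho_i|\le C(\gamma+1/n)\le C\zeta ,
\]
after enlarging $C$. Taking $t=n$ gives the bound for $\hat\rho_i$. A run of down moves has length at most $2M(\ell M+1)+1$, so some $t\in[n/2,n]$ has $u_t\le1/2$. Hence $\hat\rho_i^{\,U}\le\rho_i+C\zeta$. The same argument applied to $|N_t^+-N_t^-\rho_i|$ in step 2 gives $\hat\rho_i^{\,L}\ge\rho_i-C\zeta$. \qed

\subsection{Proof of Theorem \ref{thm:limit}}\label{app:limit}

We first prove two deterministic lemmas. In both, the outcome is continuous and $\tau_n\downarrow0$. Let $F_{nj}$ be distribution functions such that
\begin{equation}\label{eq:pert}
\sup_y|F_{nj}(y)-F_j(y)-\tau_nZ_j(F_j(y))|=o(\tau_n),
\end{equation}
with $Z_j$ continuous on $[0,1]$. Put $w_j=(Z_j\circ\Lambda)/\lambda$. Define $P_{n\sigma}$ from the $F_{nj}$ as $\hat P_\sigma$ is defined from the $\hat F_j$.

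\begin{lemma}[Expansion of a Path]\label{lem:exp}
For each path $\sigma$, uniformly for $e$ in compact sets,
\[
\Lambda^{-1}(P_{n\sigma}(\Lambda(e)))=e+z(\sigma)^\top\beta+\tau_nD_\sigma w(e)+o(\tau_n).
\]
\end{lemma}

\begin{proof}
Consider one step $(j,k)$, and let $y$ be the $\Lambda(e)$-quantile of $F_{nj}$. By \eqref{eq:pert}, the jumps of $F_{nj}$ are $o(\tau_n)$. Hence $F_j(y)+\tau_nZ_j(F_j(y))=\Lambda(e)+o(\tau_n)$, which gives $\Lambda^{-1}(F_j(y))=e-\tau_nw_j(e)+o(\tau_n)$. Adding $b_j-b_k$ gives $\Lambda^{-1}(F_k(y))$. Using \eqref{eq:pert} for cell $k$,
\[
\Lambda^{-1}(F_{nk}(y))=e+b_j-b_k+\tau_n\left[w_k(e+b_j-b_k)-w_j(e)\right]+o(\tau_n).
\]
The result for a path follows by composition and the continuity of $w$.
\end{proof}

\begin{lemma}[Expansion of the Counts]\label{lem:orbit}
Run the recursion of Algorithm \ref{alg:point} with the maps $P_{n\sigma}$ for $N$ moves, where $N\tau_n\to\infty$. If $\rho_i$ is rational, assume $\min\bar g\ne0$ and $\max\bar g\neq0$. Then $(N_N^-/N_N^+-\rho_i)/\tau_n\to\mL_i(w)$.
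\end{lemma}

\begin{proof}
Write $\rho=\rho_i$ and $e_t=\Lambda^{-1}(u_t)$. By Lemma \ref{lem:exp} and induction, $e_t\in[-1-o(1),\rho+o(1)]$ uniformly in $t$. Let $S_t=e_t-(N_t^+\rho-N_t^-)$ be the accumulated error. Then
\begin{equation}\label{eq:incr}
S_{t+1}-S_t=\tau_ng^\pm(e_t)+o(\tau_n)
\end{equation}
uniformly in $t$, where the sign is that of the move.

It suffices to find the limit along subsequences. Pass to one on which the measures that put mass $1/N$ on each starting point of an up move, and on each starting point of a down move, converge weakly. Call the limits $\nu^+$ and $\nu^-$. They are supported on $[-1,0]$ and $[0,\rho]$, and their total mass is one. By \eqref{eq:incr},
\[
S_N/(N\tau_n)\to v:=\int g^+\mathrm{d}\nu^++\int g^-\mathrm{d}\nu^- .
\]
In particular $N_N^+/N\to1/(1+\rho)$. Since $N_N^--\rho N_N^+=S_N-e_N$, the limit we seek is $(1+\rho)v$.

The sequences $(e_t)_{t<N}$ and $(e_{t+1})_{t<N}$ have the same limiting distribution. Thus $\nu^++\nu^-$ equals the sum of $\nu^+$ translated by $\rho$ and $\nu^-$ translated by $-1$. We call this the balance condition.

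\emph{Irrational $\rho$.} Modulo $1+\rho$, both translations are the rotation by $\rho$. An irrational rotation preserves only the uniform probability measure. Hence $\nu^\pm$ both have density $1/(1+\rho)$ on their intervals, and $(1+\rho)v$ equals \eqref{eq:irr}.

\emph{Rational $\rho=p/q$.} For $e\in[0,1/q]$, let $O_e$ be the pair of measures that put mass $1/(p+q)$ on the points $e+t/q$, with $-q\le t<0$ for the first measure and $0\le t<p$ for the second. We claim that $(\nu^+,\nu^-)=\int O_e\,\bar\nu(\mathrm{d}e)$ for a probability measure $\bar\nu$ on $[0,1/q]$.

The exact moves permute the $p+q$ open intervals $(t/q,(t+1)/q)$ in a single cycle, because $p$ and $p+q$ are coprime. By balance, the restrictions of $\nu^++\nu^-$ to these intervals are translates of one another. On the points $t/q$, balance says that the masses form a nonnegative circulation on a finite directed graph, which is a combination of simple cycles. Every cycle passes through $0$, and $0$ is the only point with two possible moves. So there are just two simple cycles. They are $O_{1/q}$, which leaves $0$ upward, and $O_0$, which leaves it downward. This proves the claim.

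Let $\phi$ be continuous with period $1/q$ and mean $\bar\phi$, and let $\Phi$ be a primitive of $\phi$. Since $S_t-e_t$ is a multiple of $1/q$, \eqref{eq:incr} gives $\Phi(S_{t+1})-\Phi(S_t)=\tau_n\phi(e_t)g^\pm(e_t)+o(\tau_n)$. Also $\Phi(S_N)=\bar\phi S_N+O(1)$. Summing over $t$ and dividing by $N\tau_n$,
\[
v\,\bar\phi=\frac1{p+q}\int\phi\,\bar g\,\mathrm{d}\bar\nu .
\]
As $\phi$ is arbitrary,
\[
\bar g\,\mathrm{d}\bar\nu=q(p+q)v\,\mathrm{d}e\ \text{ on }(0,1/q),\qquad \bar g(0)\bar\nu\{0\}+\bar g(1/q)\bar\nu\{1/q\}=0 .
\]
If $\bar g$ takes both signs, the first identity forces $v\ge0$ and $v\le0$. Otherwise, by assumption, $\bar g$ has no zero. The second identity then shows that $\bar\nu$ has no mass at the endpoints, and the first gives $1=q(p+q)v\int_0^{1/q}\mathrm{d}e/\bar g$. In both cases $(1+\rho)v$ equals \eqref{eq:rat}.
\end{proof}

We now prove the theorem. Write $\sqrt n(\hat F_j-F_j)=Z_{nj}\circ F_j$, where $Z_{nj}$ is the rescaled uniform empirical process of cell $j$. By Donsker's theorem, $(Z_{nj})_j\rightsquigarrow(\mathbb{B}_j/\sqrt{\pi_j})_j$ in the uniform norm.

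Suppose that $\rho_i$ is rational. Restricted to a compact interval, $W$ is a centered Gaussian element with full support in the continuous functions, and $\bar g$ is a continuous linear function of $w$. The constant functions $w_j=-x_j^\top v$ give $\bar g\equiv(qz_i+pz_1)^\top v$. The functions $w_j(e)=-e\,x_j^\top v$ give an affine $\bar g$ with slope $(qz_i+pz_1)^\top v$. Since $qz_i+pz_1\ne0$, every affine function is a possible $\bar g$. By full support, $\bar g$ is positive with positive probability, and changes sign with positive probability. This gives (ii).

The Cameron--Martin space of $W$ is dense in its support. We can therefore write $W=\xi w^*+W^\circ$, where $\xi$ is standard normal and independent of $W^\circ$, and the function $\bar g$ of $w^*$ is positive. Given $W^\circ$, both $\min\bar g$ and $\max\bar g$ are strictly increasing in $\xi$. Each is therefore zero with probability zero, and the condition of Lemma \ref{lem:orbit} holds almost surely.

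The joint convergence now follows from Lemma \ref{lem:orbit}, with $\tau_n=n^{-1/2}$ and $N=n$, and the extended continuous mapping theorem (van der Vaart, 1998, Theorem 18.11).

If $\rho_i$ is irrational, $\mL_i$ is continuous and linear. The same argument then gives $\sqrt n(\hat\rho_i-\rho_i)=\mL_i((Z_n\circ\Lambda)/\lambda)+o_P(1)$. The influence function is $\psi_i=\mL_i(\chi)$, where
\[
\chi_j(e)=\frac{1(X=x_j)\,[1(\varepsilon\le e)-\Lambda(e)]}{\pi_j\lambda(e)} .
\]
For $w_j=-x_j^\top v$ with $z_1^\top v=0$ we have $\mL_i(w)=z_i^\top v$. Hence $(\mL_2,\dots,\mL_d)$ maps onto $\R^{d-1}$, and full support makes the covariance nonsingular. This gives (i). \qed

\subsection{Proof of Theorem \ref{thm:eff}}\label{app:eff}

\paragraph{Preliminaries.} Log-concavity gives $-\lambda/(1-\Lambda)\le\lambda'/\lambda\le\lambda/\Lambda$. It also makes $\lambda/\Lambda$ nonincreasing and $\lambda/(1-\Lambda)$ nondecreasing. Hence $|\lambda'/\lambda|\le r$ and $r\ge r(0)>0$. By Assumption \ref{ass:tails}, each of the weights $\varpi=\lambda$ and $\varpi=r^2\lambda$ satisfies, for some $c,C>0$,
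\begin{equation}\label{eq:weight}
\varpi(e')\le C\exp(-c|e'-e|)\,\varpi(e)\quad\text{whenever $e$ lies between $0$ and $e'$.}
\end{equation}
In particular $\lambda$ has finite Fisher information for location.

Let $L_0^2$ be the space of square integrable $S$ with $\Ep[S\,|\,X]=0$. Given $X$, the outcome is almost surely a function of $\varepsilon$, so we may write $S=S_j(\varepsilon)$ in cell $j$. Put
\[
w_j^S(e)=\Ep[\chi_j(e)S]=\frac1{\lambda(e)}\int_{-\infty}^eS_j\lambda ,\qquad\text{so that}\qquad S_j=\frac{(\lambda w_j^S)'}{\lambda}.
\]
The distribution functions of a submodel with score $S$ satisfy \eqref{eq:pert} with $\tau_n=t$ and $w=w^S$.

\paragraph{Proof of (i).} The argument follows the approach of van der Vaart (1991). Let $\Gamma=s\Z$ and fix $v\neq0$ with $z_1^\top v=0$. For a smooth, positive, $s$-periodic function $\mu$, define
\[
H(\mu)=\frac{s}{\int_0^s\mathrm{d}e/\mu(e)},\qquad\kappa(e)=H(\mu)\int_0^e\frac{\mathrm{d}e'}{\mu(e')} .
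\]
As in Lemma \ref{lem:id}, the triple $(\beta,\Lambda\circ\kappa^{-1},\kappa\circ\alpha)$ generates $P$. Replace $\beta$ in this triple by $\beta+tH(\mu)v$. The result is a location family with finite Fisher information, and hence a submodel. Its score $S_\mu$ has $w_j=-(x_j^\top v)\mu$, so it is linear in $\mu$. The derivative of $\rho(t)$ is $H(\mu)\dot\rho$, where $\dot\rho=(z_i^\top v)_{i\ge2}\ne0$.

Take $\mu_1=1$ and a nonconstant $\mu_2$. Suppose that $T_n$ is regular. Along a subsequence, $\sqrt n(T_n-\rho)$ and the normalized sums of $(S_{\mu_1},S_{\mu_2})$ converge jointly under $P$ to $(T,\Delta)$, with $\Delta\sim N(0,J)$. By local asymptotic normality and Le Cam's third lemma, for $h\in(0,\infty)^2$ and all $\theta$,
\[
\Ep\exp\left(\ii\theta^\top T+h^\top\Delta-\tfrac12h^\top Jh\right)=\exp\left(\ii\theta^\top\dot\rho\,H(h_1\mu_1+h_2\mu_2)\right)\Ep\exp(\ii\theta^\top T).
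\]
Choose $\theta$ with $\theta^\top\dot\rho\neq0$ and $\Ep\exp(\ii\theta^\top T)\ne0$. The left side is differentiable at $h=0$, and $H$ is homogeneous of degree one. Letting $h\to0$ along rays shows that $H(h_1\mu_1+h_2\mu_2)$ is linear in $h$. By continuity, $H(1+\mu_2)=1+H(\mu_2)$. But Jensen's inequality for the strictly concave function $y\mapsto y/(1+y)$, applied to $y=1/\mu_2$, gives $H(1+\mu_2)>1+H(\mu_2)$. This is a contradiction.

\paragraph{Proof of (ii).} Some $\rho_i$ is irrational. Append $\sigma_i$ to each $\sigma_{i'}$, $i'\ge2$, for which $\rho_{i'}$ is rational. This preserves Assumption \ref{ass:paths} and makes all components of $\rho$ irrational. We assume this from now on.

\emph{Step 1: regularity.} Take a submodel with score $S$. Run the recursion with the exact maps of $P_t$ for $N=\lceil t^{-2}\rceil$ moves. By \eqref{eq:path} for $P_t$, $|N_N^+\rho_i(t)-N_N^-|\le\max\{1,\rho_i(t)\}$. Together with Lemma \ref{lem:orbit} this gives
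\[
\rho_i(t)=\rho_i+t\mL_i(w^S)+o(t)=\rho_i+t\,\Ep[\psi_iS]+o(t).
\]
By Le Cam's third lemma, $\hat\rho$ is regular.

By Lemma \ref{lem:exp}, the contrast for a loop $\sigma$ at $u=\Lambda(e)$ is asymptotically linear with influence function $\lambda(e)D_\sigma\chi(e)$. Let $\mN\subset L^2_0$ be the closed linear span of these functions over the enumerated pairs. By continuity in $e$,
\begin{equation}\label{eq:loops}
S\perp\mN\quad\Longleftrightarrow\quad D_\sigma w^S\equiv0\ \text{ for every loop }\sigma .
\end{equation}
Under $P_t$ the map of every loop is the identity. Lemma \ref{lem:exp} then shows that every score is orthogonal to $\mN$.

The block statistics in Algorithm \ref{alg:eff} are i.i.d., and after centering their law tends to $N(0,\Sigma)$, the joint limit law of $\sqrt n(\hat\rho-\rho,\hat\delta)$. Their interquartile ranges are therefore consistent, and $\hat\Sigma\to\Sigma$ in probability. Hence $\tilde\rho_L$ is asymptotically linear. Its influence function is $\psi=(\psi_2,\dots,\psi_d)$ minus a vector of elements of $\mN$, so it is regular.

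Let $\psi^*$ be the projection of $\psi$ on $\mN^\perp$, and let $V^*=\Ep[\psi^*\psi^{*\top}]$. For a fixed vector $\theta$, the limiting coefficient on $\hat\delta$ in $\theta^\top\tilde\rho_L$ minimizes the residual variance plus $1/L$ times its squared norm. Comparing it with any fixed, finitely supported coefficient vector gives $\limsup_L\theta^\top V_L\theta\le\theta^\top V^*\theta$. The reverse inequality holds for each $L$. Thus $V_L\to V^*$.

It remains to show that the scores include a linear space that is dense in $\mN^\perp$. Then $\psi^*$ is the efficient influence function, and the convolution theorem (van der Vaart, 1998, Theorem 25.20) completes the proof.

\emph{Step 2: a linear space of scores.} For smooth, compactly supported $h$ and $f$, and $v$ with $z_1^\top v=0$, consider
\[
\alpha_t=\alpha+t\,h\circ\alpha,\qquad\Lambda_t(e)=\Lambda(e+tf(e)),\qquad\beta_t=\beta+tv .
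\]
The location normalization can be restored by a shift. This is a submodel, because the densities of $\varepsilon$ are continuously differentiable in $t$ on a compact set and are location shifts of $\lambda$ outside it. Its score has
\begin{equation}\label{eq:tangent}
w_j(e)=h(e+b_j)+f(e)-x_j^\top v .
\end{equation}
Let $\mathcal T$ be the closure in $L_0^2$ of the linear space of these scores.

Let $\mH$ be the space of locally absolutely continuous $f$ with $\|f\|_{\mH}^2=\int(f'^2+r^2f^2)\lambda<\infty$. Since $|\lambda'/\lambda|\le r$, convergence of every $w_j^S$ in $\mH$ implies convergence of $S$ in $L_0^2$. Conversely, let $S\in L_0^2$. Hardy's inequality $\int_0^{1/2}(u^{-1}\int_0^uG)^2\mathrm{d}u\le4\int_0^{1/2}G^2$, applied in each tail after the substitution $u=\Lambda(e)$, gives $rw_j^S\in L^2(\lambda)$. As $(w_j^S)'=S_j-(\lambda'/\lambda)w_j^S$, we get $w_j^S\in\mH$.

Call $(h,f)$ \emph{admissible} if $f$ and all $h(\cdot+b_j)$ belong to $\mH$. Since $r$ is bounded away from zero, multiplying by smooth cutoffs and mollifying approximates these functions in $\mH$ simultaneously. So \eqref{eq:tangent} defines an element of $\mathcal T$ for every admissible pair. By \eqref{eq:weight}, pairs of linear functions and pairs of trigonometric polynomials are admissible. Taking $h$ and $f$ linear shows that $w_j=b_j$ defines an element of $\mathcal T$. Since $z_1^\top\beta\neq0$, we may therefore take any $v\in\R^d$ in \eqref{eq:tangent}.

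\emph{Step 3: reduction to periodic functions.} Let $S\perp\mN$ and $w=w^S$. We must show that $S\in\mathcal T$. Relabel the cells and translate $X$ so that $x_0=0$ and $0=b_0\le b_j\le b_m=:B$. Put $A=w_m-w_0\in\mH$. Define $h$ to be linear on $[0,B]$ with $h(B)-h(0)=A(0)$, and extend it to $\R$ by
\[
h(e+B)-h(e)=A(e).
\]
For $e\in[0,B)$ and integers $t\ge0$ we have $h(e+(t+1)B)=h(e)+\sum_{t'=0}^tA(e+t'B)$. Multiply by $\varpi(e+tB)^{1/2}$ and use \eqref{eq:weight}. The sum is then bounded by the convolution of a geometric sequence with the sequence $|A(e+t'B)|\,\varpi(e+t'B)^{1/2}$. Young's inequality and integration over $e$ give
\[
\int_0^\infty h(e+B)^2\,r(e)^2\lambda(e)\,\mathrm{d}e<\infty,\qquad\int_0^\infty h'(e+B)^2\lambda(e)\,\mathrm{d}e<\infty ,
\]
where the second bound uses the differentiated recursion. Iterating to the left gives the same bounds on $(-\infty,0]$ for $h$ in place of $h(\cdot+B)$. As $0\le b_j\le B$, \eqref{eq:weight} now shows that $h(\cdot+b_j)\in\mH$ for every $j$. Thus $(h,f)$ is admissible for $f=w_0-h$.

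Let $R_j=w_j-h(\cdot+b_j)-f$. Then $R_0=R_m=0$. The terms in $h$ and $f$ cancel along any loop, so $D_\sigma R\equiv0$ for every loop by \eqref{eq:loops}. Put $G_j(e)=R_j(e-b_j)$. The loop $(0,j),(0,k),(j,0),(k,0)$ gives
\begin{equation}\label{eq:comm}
G_j(e)-G_j(e-b_k)=G_k(e)-G_k(e-b_j).
\end{equation}
With $k=m$, this says that $G_j$ has period $B$.

\emph{Step 4: the periodic part.} Expand $G_j(e)=\sum_\xi c_j(\xi)\exp(\ii\xi e)$ over $\xi\in(2\pi/B)\Z$. The series and its derivative converge in $L^2[0,B]$. By \eqref{eq:weight}, the corresponding series for $R_j$ converges in $\mH$. It is therefore enough to treat each frequency.

By \eqref{eq:comm},
\[
c_j(\xi)\,(1-\exp(-\ii\xi b_k))=c_k(\xi)\,(1-\exp(-\ii\xi b_j)).
\]
Let $\xi\ne0$. Since $\Gamma$ is dense, $\exp(-\ii\xi b_k)\ne1$ for some $k$. Hence $c_j(\xi)=c(\xi)(1-\exp(-\ii\xi b_j))$ for all $j$, with $c(\xi)$ not depending on $j$. The term of frequency $\xi$ in $R_j(e)$ is then
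\[
c(\xi)\left[\exp(\ii\xi(e+b_j))-\exp(\ii\xi e)\right].
\]
Added to its complex conjugate, this has the form \eqref{eq:tangent} with an admissible pair.

Finally let $\xi=0$. Suppose that $\sum_jn_jx_j=0$ with integers $n_j$. The path with $n_j$ steps $(0,j)$ for each $j$, reversed when $n_j<0$, is a loop. Averaging $D_\sigma R\equiv0$ over one period gives $\sum_jn_jc_j(0)=0$. The $x_j$ are integer vectors, so their real linear relations are spanned by their integer ones. Hence $c_j(0)=-x_j^\top v$ for some $v\in\R^d$, which again has the form \eqref{eq:tangent}. We conclude that $S\in\mathcal T$. \qed

\end{document}
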